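# On the Kadomtsev–Petviashvili equation along an arbitrary ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cartesian, cylindrical and elliptic cylindrical Kadomtsev–Petviashvili (KP) equations are special cases of one equation, attached to an arbitrary ray over a slowly varying bottom and to an arbitrary orthogonal coordinate system. We describe all admissible maps from this equation to the KP equation, and show that the only bottoms covered by integrable rays are the plane, the paraboloid and a family of spiral ramps. For gravity waves we prove that localised solutions approximate solutions of the full Euler equations on the whole KP time scale. The ray may be curved and may cross caustics, and the depth may change by an amount of order one.

**A beam of long surface waves following a ray is governed by**

$$\Big(2H_\tau+\frac{h'}{h}H+\frac3hHH_\xi+bH_{\xi\xi\xi}+KY^2H_\xi\Big)_\xi+H_{YY}=0,$$

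**where $h$ is the depth, $b$ is the dispersion coefficient and $K$ is the Gaussian curvature of the travel-time metric. Over a flat bottom, every orthogonal coordinate system adapted to the ray gives an integrable version of this equation. Over an uneven bottom, integrability requires the long-wave speed to be constant along the ray and, to second order across it, proportional to the distance from its centre of curvature. Whether or not it is integrable, the equation describes localised gravity waves of amplitude $\epsilon^2$ with relative mean-square error $O(\epsilon)$.**

## I. Introduction

For surface waves over a flat bottom, KP equations have been obtained for nearly plane [1], nearly concentric [2] and nearly elliptic [3] fronts. They are linked by changes of variables [2–4]. Khusnutdinova, Klein, Matveev and Smirnov [3] derived the elliptic cylindrical (ecKP) equation by a formal expansion. They asked which versions belong to other coordinate systems, and how to describe all admissible maps. We answer both questions for a fluid of variable depth, and supplement the expansion with an error bound.

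Let $h_*$ be a reference depth, $h_*/\epsilon$ the wavelength and $\epsilon^2h_*$ the amplitude. The small parameter $\Delta$ of [3] is $\epsilon^2$. The scaled Euler equations in $-h<z<\epsilon^2\eta$ are

$$\begin{aligned}
&\mathbf u_t+\epsilon^2(\mathbf u\cdot\nabla\mathbf u+w\mathbf u_z)+\nabla p=0,\\
&\epsilon w_t+\epsilon^3(\mathbf u\cdot\nabla w+ww_z)+\epsilon^{-1}p_z=0,\qquad \nabla\cdot\mathbf u+w_z=0,\\
&p=\eta-\epsilon^2W_e\nabla\cdot\frac{\nabla\eta}{\sqrt{1+\epsilon^6|\nabla\eta|^2}},\quad w=\eta_t+\epsilon^2\mathbf u\cdot\nabla\eta\quad\text{at }z=\epsilon^2\eta,\\
&w+\mathbf u\cdot\nabla h=0\quad\text{at }z=-h.
\end{aligned}\tag{1}$$

Here $\nabla$ is the gradient in $\mathbf x\in\mathbb R^2$ and $W_e$ is the Weber number. The depth $h$ is a function of $\mathbf X=\epsilon^2\mathbf x$, bounded with all its derivatives, and $\inf h>0$.

Rays are the geodesics of the metric $|d\mathbf X|^2/h$, whose Gaussian curvature is $K=\frac12h\nabla_{\mathbf X}^2\ln h$. Fix a ray, parametrised by the travel time $\tau\in[0,T]$. Let $h(\tau)$ and $K(\tau)$ be the values on it, and put $b=h/3-W_e/h$. The *ray KP equation* is

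$$\Big(2H_\tau+\frac{h'}{h}H+\frac3hHH_\xi+bH_{\xi\xi\xi}+KY^2H_\xi\Big)_\xi+H_{YY}=0.\tag{2}$$

Our results are the following.

**(A)** *In any orthogonal coordinate system having the ray as a coordinate line, the leading-order elevation satisfies*

$$\Big[2H_\tau+\Big(\frac{h'}h+\frac{j'}j\Big)H+\frac3hHH_\zeta+bH_{\zeta\zeta\zeta}+j(j''+Kj)\nu^2H_\zeta\Big]_\zeta+\frac{H_{\nu\nu}}{j^2}=0,\tag{3}$$

*where $j(\tau)>0$ measures the spacing of the neighbouring coordinate lines. Every smooth positive $j$ occurs. Equations (2) and (3) are related by*

$$\xi=\zeta-\tfrac12jj'\nu^2,\qquad Y=j\nu.\tag{4}$$

The ecKP equation is the case $h\equiv1$, $j=\sqrt{\tau^2-A^2}$.

**(B)** *Let $b\neq0$. An admissible map from (3) to the KP equation, in the sense of Section III, exists if and only if*

$$h=h_0(1-k\rho)^2+O(\rho^3)\tag{5}$$

*near the ray. Here $h_0$ is a constant, $k$ is the Euclidean curvature of the ray and $\rho$ is the signed distance from it.*

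We call such rays *integrable*, and we list all the maps.

**(C)** *An integrable ray passes through every point of a connected open set if and only if $h$ is constant there or, in polar coordinates about some point,*

$$h=C\,(re^{\kappa\theta})^{2/(1+\kappa^2)},\qquad C>0,\quad\kappa\in\mathbb R.\tag{6}$$

The main result holds for all rays. We use the norms

$$\|F\|_l^2=\epsilon\sum_{|\alpha|\le l}\int|\nabla^\alpha F|^2\,d\mathbf x,$$

in which the beam has size of order one. The variables $(\tau,\xi,Y)$, the localised solutions and the cut-off $\chi$ are defined in Section II.

**(D)** *Let $W_e=0$ and $N\ge6$, and let $H=f_\xi$ be a localised solution of (2) on $[0,T]$. For all sufficiently small $\epsilon$, the irrotational solution of (1) with initial elevation $\chi H$ and initial surface potential $\chi f$ exists for $0\le t\le T/\epsilon^2$. On this interval*

$$\|\eta-\chi H\|_N\le C\epsilon,\qquad \sup_{\mathbf x}|\eta-\chi H|\le C\epsilon^{1/2},\tag{7}$$

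*with $C$ independent of $\epsilon$.*

Variable-coefficient KP equations have been derived formally along rays, in straits and over topography [5–8]. Ray-centred coordinates are classical in diffraction theory [9, 10]. Equation (2) belongs to this family, and what Section II adds is control of the remainder. Point transformations of general variable-coefficient KP equations were studied by Clarkson [11], who related reducibility to the Painlevé property, and by Güngör and Winternitz [12]. The calculation in Section III specialises their approach. We have not found the geometric conclusions (5) and (6) in the literature.

The KP approximation of the Euler equations was justified for a flat bottom by Alvarez-Samaniego and Lannes [13] (see also [14]). Related error bounds concern variable-depth KdV equations in one dimension [15], the cylindrical KdV limit of a Boussinesq equation [16], and hyperbolic systems with curved phases [17]. Large-time existence over large topography is studied in [18]. To our knowledge, (D) is the first justification of a KP equation from the Euler equations along a curved ray.

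Section II contains the derivation. Statements (A) and (B) are proved in Section III, and (C) in Section IV. Section V, with Appendix A, proves (D). Open points are collected in Section VI, and localised solutions are constructed in Appendix B.

## II. Derivation of the ray KP equation

We write $F=\mathcal O(\epsilon^q)$ if $F$ and each of its horizontal derivatives are bounded by $C\epsilon^q$, both in the maximum norm and in $\|\cdot\|_0$, for $0\le t\le T/\epsilon^2$.

We first remove the vertical coordinate. Let $\eta_a(t,\mathbf x)$, $\mathbf v(t,\mathbf x)$ and their first time derivatives be $\mathcal O(1)$. With $z_b=z+h$ and $d_a=h+\epsilon^2\eta_a$, put

$$\begin{aligned}
\mathbf u_a&=\mathbf v-\tfrac12\epsilon^2z_b^2\nabla\nabla\cdot\mathbf v,\qquad
w_a=-\nabla\cdot\big(z_b\mathbf v-\tfrac16\epsilon^2z_b^3\nabla\nabla\cdot\mathbf v\big),\\
p_a&=\eta_a-\epsilon^2W_e\nabla^2\eta_a+\tfrac12\epsilon^2(z_b^2-d_a^2)\nabla\cdot\mathbf v_t.
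\end{aligned}\tag{8}$$

The continuity equation and the bottom condition hold exactly. The pressure condition holds exactly if $W_e=0$, and up to $\mathcal O(\epsilon^8)$ otherwise. Since $\nabla h=O(\epsilon^2)$, the residual of the vertical momentum equation is $\mathcal O(\epsilon^3)$, and so is the horizontal vorticity $\epsilon^{-1}\partial_z\mathbf u_a-\epsilon\nabla w_a$. Up to $\mathcal O(\epsilon^4)$, the residuals of the kinematic condition and of the horizontal momentum equation are

$$\begin{aligned}
E_1&=\partial_t\eta_a+\nabla\cdot(h\mathbf v)+\epsilon^2\big[\nabla\cdot(\eta_a\mathbf v)-\tfrac16h^3\nabla^2\nabla\cdot\mathbf v\big],\\
\mathbf E_2&=\mathbf v_t+\nabla\eta_a+\epsilon^2\big[\mathbf v\cdot\nabla\mathbf v-\tfrac12h^2\nabla\nabla\cdot\mathbf v_t-W_e\nabla\nabla^2\eta_a\big].
\end{aligned}$$

Next, let $(s,n)$ be Fermi coordinates about the ray $n=0$, so that

$$|d\mathbf X|^2=h\,(m^2ds^2+dn^2),\qquad m=1-\tfrac12K(s)n^2+O(n^3).$$

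Let $\mathbf e_1,\mathbf e_2$ be the corresponding Euclidean unit vectors, and introduce

$$\tau=\epsilon^2t,\qquad \xi=s/\epsilon^2-t,\qquad Y=n/\epsilon.$$

On functions of these variables,

$$\partial_t=-\partial_\xi+\epsilon^2\partial_\tau,\qquad \nabla=h^{-1/2}(m^{-1}\mathbf e_1\partial_\xi+\epsilon\mathbf e_2\partial_Y),\qquad \epsilon\,d\mathbf x=hm\,d\xi\,dY.$$

Fix a smooth function $\chi=\chi(s-\tau,n)=\chi(\epsilon^2\xi,\epsilon Y)$, equal to $1$ near the origin. Its support is taken so small that $(s,n)$ are coordinates on it for every $\tau\in[0,T]$. The cut-off moves with the wave, so the ray may be closed or may intersect itself.

Let $\mathcal H$ be the space of functions of $(\xi,Y)$ that lie in $L^2$ together with their images under all products of $\partial_\xi$, $\partial_Y$ and $Y\partial_\xi$. It is an algebra by the Sobolev embedding. We call $H=f_\xi$ a *localised solution* if $f\in C^1([0,T];\mathcal H)$, the functions $Y^2H$ and $\xi H$ are bounded in $\mathcal H$, and

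$$2H_\tau+\frac{h'}hH+\frac3hHH_\xi+bH_{\xi\xi\xi}+KY^2H_\xi+f_{YY}=0.\tag{9}$$

The velocity requires the correction

$$G=f_\tau+\tfrac12KY^2H+\frac{H^2}{2h}+\Big(\frac h2-\frac{W_e}h\Big)H_{\xi\xi},$$

with coefficients evaluated at $\tau$. It is bounded in $\mathcal H$, and (9) shows that $G_\xi\in C^1([0,T];\mathcal H)$. However, $G_\tau$ need not be square integrable. In the spirit of the infrared cut-offs of [19], we replace $G$ by $G^\epsilon=(\partial_\xi+\epsilon)^{-1}G_\xi$. Plancherel's theorem gives, in $\mathcal H$,

$$G^\epsilon=O(1),\qquad G^\epsilon_\xi-G_\xi=-\epsilon G^\epsilon=O(\epsilon),\qquad G^\epsilon_\tau=O(1/\epsilon).\tag{10}$$

We now set

$$\eta_a=\chi H,\quad \mathbf v=\frac{v_1\mathbf e_1+\epsilon v_2\mathbf e_2}{\sqrt{h(s,n)}},\quad v_1=\chi(H+\epsilon^2G^\epsilon),\quad v_2=\chi f_Y.\tag{11}$$

Using the exact formula

$$\nabla\cdot(h\mathbf v)=\frac{v_{1\xi}}m+\epsilon^2\Big(v_{2Y}+\frac{h_s}{hm}v_1\Big)+\epsilon^3\frac{(hm)_n}{hm}v_2,$$

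we obtain, up to $\mathcal O(\epsilon^3)$,

$$\begin{aligned}
E_1&=\epsilon^2\chi\Big[G_\xi+H_\tau+\tfrac12KY^2H_\xi+\frac{h'}hH+f_{YY}+\frac2hHH_\xi-\frac h6H_{\xi\xi\xi}\Big],\\
\sqrt h\,\mathbf e_1\cdot\mathbf E_2&=\epsilon^2\chi\Big[-G_\xi+H_\tau+\tfrac12KY^2H_\xi+\frac1hHH_\xi+\Big(\frac h2-\frac{W_e}h\Big)H_{\xi\xi\xi}\Big],\\
\sqrt h\,\mathbf e_2\cdot\mathbf E_2&=\epsilon\chi\,[H_Y-f_{\xi Y}].
\end{aligned}\tag{12}$$

The coefficients in the brackets are evaluated at $(s,n)=(\tau,0)$. The omitted terms are of three kinds.

(i) A smooth coefficient differs from its value at $(\tau,0)$ by $\epsilon^2\xi c_1+\epsilon Yc_2$, where the $c_i$ are smooth functions of $(\tau,s,n)$. This also covers $\chi-1$ and the derivatives of $\chi$. At order $\epsilon^2$ these differences multiply $H$ or its derivatives. They contribute $\mathcal O(\epsilon^3)$, because $\xi H$ and $YH=Yf_\xi$ lie in $\mathcal H$.

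(ii) The factor $1/m$ multiplies $H_\xi$ at leading order and $G^\epsilon_\xi$ at order $\epsilon^2$. In these two places we use, respectively,

$$1/m=1+\tfrac12\epsilon^2K(\tau)Y^2+\epsilon^3(c_3Y^3+c_4\xi Y),\qquad 1/m=1+\epsilon Yc_5.$$

The functions $Y^3H_\xi=Y\partial_\xi(Y^2H)$, $\xi YH_\xi$ and $YG_\xi^\epsilon$ are bounded in $\mathcal H$.

(iii) By (10) and the bound on $f_\tau$, every other term is $\epsilon^3$ times a smooth coefficient times a bounded element of $\mathcal H$.

The third bracket in (12) vanishes because $H=f_\xi$, and the second vanishes by the choice of $G$. The sum of the first two is the left-hand side of (9). Hence *the fields (8), (11) satisfy (1) with residual $\mathcal O(\epsilon^3)$.*

## III. Transformations between the versions of the KP equation

Let $(P,Q)$ be orthogonal coordinates with $Q=0$ on the ray, relabelled so that $P=s$ there. Write $Q=n/j(s)+O(n^2)$ with $j>0$. The orthogonality condition $m^{-2}P_sQ_s+P_nQ_n=0$ gives

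$$P=s+\frac{j'}{2j}n^2+O(n^3).$$

Any $j$ is realised by $Q=n/j(s)$ and its orthogonal trajectories. For bounded $\xi$ and $Y$ we have $P=\tau+O(\epsilon^2)$, and the variables $\zeta=P/\epsilon^2-t$ and $\nu=Q/\epsilon$ satisfy (4) up to $O(\epsilon)$. Under (4),

$$\partial_\xi\to\partial_\zeta,\qquad\partial_Y\to\frac1j\partial_\nu+j'\nu\partial_\zeta,\qquad
\partial_\tau\to\partial_\tau+\frac{jj''-j'^2}2\nu^2\partial_\zeta-\frac{j'}j\nu\partial_\nu.\tag{13}$$

When these are substituted in (2), the terms $\nu H_{\zeta\nu}$ cancel and (3) results. This proves (A).

For $h\equiv1$, the classical systems give the following coefficients, where $\pm A$ are the foci or poles.

| Coordinates | $j$ | $jj''$ |
|---|---|---|
| Cartesian | $1$ | $0$ |
| polar | $\tau$ | $0$ |
| elliptic, major axis | $\sqrt{\tau^2-A^2}$ | $-A^2/(\tau^2-A^2)$ |
| elliptic, between the foci | $\sqrt{A^2-\tau^2}$ | $-A^2/(A^2-\tau^2)$ |
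| elliptic, minor axis | $\sqrt{\tau^2+A^2}$ | $A^2/(\tau^2+A^2)$ |
| parabolic | $\sqrt\tau$ | $-1/(4\tau)$ |
| bipolar, line of the poles | $\lvert\tau^2-A^2\rvert$ | $2(\tau^2-A^2)$ |

The third row reproduces the ecKP equation of [3] term by term, and (4) reproduces the map found there.

We call a map *admissible* if it has the form

$$H=R\,U(\bar\tau,\bar\xi,\bar Y)+S$$

and turns the equation into a non-zero multiple of

$$(2U_{\bar\tau}+3UU_{\bar\xi}+b_0U_{\bar\xi\bar\xi\bar\xi})_{\bar\xi}+U_{\bar Y\bar Y}=0,\qquad b_0=\text{const}\ne0.\tag{14}$$

Here $R\neq0$ and $S$ are arbitrary smooth functions of the three independent variables, and $(\bar\tau,\bar\xi,\bar Y)$ is an arbitrary local change of these variables. Since (4) is invertible, it is enough to find the admissible maps of (2).

Denote the multiplier by $\Lambda$ and put $\lambda=\bar\xi_\xi$. The fourth-order terms give $\bar\tau_\xi=\bar Y_\xi=0$ and $\Lambda b_0=Rb\lambda^4$, so $\lambda\neq0$. The quadratic terms give $\Lambda=R^2\lambda^2/h$ and $4R_\xi/R+\lambda_\xi/\lambda=0$. Thus $R=hb\lambda^2/b_0$ and $\lambda_\xi=0$.

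The coefficient of $U_{\bar\tau\bar\tau}$ gives $\bar\tau_Y=0$. Those of $U_{\bar\tau\bar\xi}$ and $U_{\bar Y\bar Y}$ give $\Lambda=R\lambda\bar\tau'=R\bar Y_Y^2$. Consequently $\lambda=\lambda(\tau)$ and

$$\begin{gathered}\bar\tau'=\frac{b\lambda^3}{b_0},\qquad \bar\xi=\lambda\xi+\varphi(\tau,Y),\qquad\bar Y=\mu Y+\mu_0(\tau),\\ \mu^2=\frac{b\lambda^4}{b_0},\qquad R=\frac{hb\lambda^2}{b_0}.\end{gathered}\tag{15}$$

The coefficients of $U_{\bar\xi\bar Y}$ and $U_{\bar\xi\bar\xi}$ determine

$$\varphi=-\frac\lambda\mu\big(\tfrac12\mu'Y^2+\mu_0'Y\big)+\varphi_0(\tau),\qquad
\frac{3S}h=-\frac{2\bar\xi_\tau}\lambda-\frac{\varphi_Y^2}{\lambda^2}-KY^2.\tag{16}$$

Only the coefficient of $U_{\bar\xi}$ and the term free of $U$ remain. The former, divided by $R\lambda$, is

$$2\frac{(R\lambda)'}{R\lambda}-\frac{\mu'}\mu+\frac{h'}h-4\frac{\lambda'}\lambda=\frac32\frac{(h^2b)'}{h^2b}.$$

Since $h^2b=h^3/3-W_eh$ is a non-constant polynomial in $h$, this vanishes identically only if $h$ is constant on the ray.

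In that case put $\ell=\lambda'/\lambda$, so that $\mu'/\mu=2\ell$. By (16), the function $\beta=3S/h$ equals $-2\ell\xi+(2\ell'-2\ell^2-K)Y^2$ plus a function of $(\tau,Y)$ that is affine in $Y$. The term free of $U$ is therefore

$$\frac h3\big(2\beta_{\tau\xi}+\beta_\xi^2+\beta_{YY}\big)=-\frac23hK.$$

Thus *an admissible map exists if and only if $h'=K=0$ on the ray. All such maps are then given by (15) and (16), with $b/b_0>0$ and arbitrary functions $\lambda\ne0$, $\mu_0$, $\varphi_0$.*

The three functions reflect the symmetry group of the KP equation [20]. If the map preserves the state of rest, as in [3], then $S=0$, so $\lambda$ is constant and $\mu_0,\varphi_0$ are affine. The map (4) is then unique up to scalings, reflections, translations and the tilting symmetry of the KP equation. On an integrable ray, (2) has constant coefficients, and substituting (13) in its Lax pair gives a Lax pair for (3).

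It remains to interpret the conditions $h'=K=0$. By the formula for geodesic curvature under a conformal change of metric, a curve is a ray if and only if $\partial_\rho\ln h=-2k$ on it. If $h$ is constant on the curve, then $\nabla_{\mathbf X}^2\ln h=(\partial_\rho^2-k\partial_\rho)\ln h$ there. So $K=0$ means $\partial_\rho^2\ln h=-2k^2$. These are the first two derivatives of $2\ln(1-k\rho)$ at $\rho=0$, which proves (B). In particular, every smooth simple arc or closed curve is an integrable ray for some bottom.

## IV. Special bottoms and solutions

Suppose that an integrable ray passes through every point of a connected open set. Then $K\equiv0$, so $\ln h$ is harmonic. Regard $\mathbf X$ as a complex number $X$, and write locally $h=|q(X)|^2$ with $q$ holomorphic. In the coordinate $\omega=\int dX/q$ the metric is $|d\omega|^2$, so the rays are straight lines.

If $h$ is not constant, work near a point where $q_X\ne0$. There the integrable rays are the level lines of $\operatorname{Re}F$, where $F=\ln q$. Parametrising such a line by $\operatorname{Im}F$ gives

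$$\dot\omega=i/F_\omega,\qquad \ddot\omega/\dot\omega=i(1/F_\omega)_\omega.$$

All these lines are straight if and only if the holomorphic function $(1/F_\omega)_\omega$ is purely imaginary, and hence equal to a constant $i\kappa$. Since $F_\omega=q_X$ and $\partial_\omega=q\partial_X$, this reads $(q/q_X)_X=1+i\kappa$. Therefore

$$(X-X_0)\,\partial_X\ln h=\frac1{1+i\kappa}.$$

The left-hand side is holomorphic, so the identity extends to the whole set. Integration gives (6). The steps are reversible, which proves (C).

For $\kappa\neq0$ the integrable rays are the logarithmic spirals $re^{\kappa\theta}=\text{const}$. For $\kappa=0$ they are circles over a paraboloid. If $h=r^2$, the Fermi coordinates of the circle $r=r_0$ are $s=\theta$ and $n=\ln(r/r_0)$. Every solution $U$ of (14) with $b_0=r_0^2/3-W_e/r_0^2$ then gives a circulating wave

$$\eta\approx r_0^2\,U\big(\epsilon^2t,\ \theta/\epsilon^2-t,\ \epsilon^{-1}\ln(r/r_0)\big).\tag{17}$$

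At the formal level, line solitons, lumps and theta-functional solutions can be used in (17), as they are for the ecKP equation in [3]. Statement (D) needs localised solutions, and Appendix B proves the following.

**(E)** *Let $H|_{\tau=0}=\partial_\xi^2\phi$, where $\phi$ is a Schwartz function. On any ray a localised solution exists for some positive time. It exists on a prescribed interval $[0,T]$ if $\phi$ is small enough. On an integrable ray with $b>0$ it exists for all $\phi$ and all $T$.*

The smallness required here does not depend on $\epsilon$.

## V. Approximate solutions for surface waves

We now prove (D), so $W_e=0$. For fixed $\epsilon$ we use two known facts.

- An elevation and a surface potential in $H^\infty(\mathbb R^2)$ generate a unique local irrotational solution, provided the total depth and the Taylor coefficient $a=1-\epsilon^2p_z|_{z=\epsilon^2\eta}$ have positive lower bounds [21].
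- The solution continues in $H^\infty$ as long as these lower bounds persist and the elevation, surface potential and surface velocity stay bounded in $H^3$ ([22], Theorem 1.4).

Put $\mathbf V=(\mathbf u,\epsilon w)$ and $d=h+\epsilon^2\eta$. Flatten the fluid by $z=\sigma:=-h+\hat zd$, with $0<\hat z<1$. Write $\partial_3=\epsilon^{-1}\partial_{\hat z}$ and $\partial=(\partial_1,\partial_2,\partial_3)$. The physical derivatives become

$$\mathcal D_i=\partial_i-\epsilon\frac{\sigma_i}d\partial_3\quad(i=t,1,2),\qquad \mathcal D_3=\frac1d\partial_3.$$

With $\mathcal D=(\mathcal D_1,\mathcal D_2,\mathcal D_3)$, the field equations are

$$\mathcal D_t\mathbf V+\epsilon^2\mathbf V\cdot\mathcal D\mathbf V+\mathcal Dp=0,\qquad\mathcal D\cdot\mathbf V=0.\tag{18}$$

The approximate solution is flattened using its own surface. A tilde denotes the difference between an exact and an approximate flattened field. From now on $\nabla$ is taken at fixed $\hat z$. For functions of $\hat z$, the norm $\|\cdot\|_l$ includes integration in $\hat z$, unless a trace or a supremum is indicated. Define

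$$M(t)=\epsilon+\|\tilde{\mathbf V}\|_N+\|\tilde\eta\|_N,$$

and work on a time interval where $M\le\epsilon^{1/2}$. On $\mathbb R^2$ we have

$$\sup|F|\le C\epsilon^{-1/2}\|F\|_2,\qquad \|F_1F_2\|_l\le C\epsilon^{-1/2}\|F_1\|_l\|F_2\|_l\quad(l\ge2),\tag{19}$$

so differences of size $M$ act as bounded multipliers. Appendix A shows that $\mathbf V$ and $\partial\mathbf V$ are uniformly bounded, and that

$$\|(\tilde{\mathbf V}_t,\partial\tilde{\mathbf V},\partial\tilde p,\tilde p,\tilde\eta_t)\|_{N-1}+\sup_{\hat z}\|\tilde{\mathbf V}\|_{N-1}\le CM,\tag{20}$$

$$|a-1|+|\nabla a|+|a_t|\le C\epsilon^2,\qquad M(0)\le C\epsilon.\tag{21}$$

Each equation in (18) is a sum of terms $\Pi\Theta$. Here $\Theta$ is a component of $(\mathbf V_t,\partial\mathbf V,\partial p)$, and $\Pi$ is a smooth function of $\epsilon$, $\mathbf X$, $\hat z$ and $\epsilon^2(\eta,\eta_t,\nabla\eta,\mathbf V)$. A horizontal derivative of $\Pi$ therefore produces a factor $\epsilon^2$.

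Subtract the exact and approximate systems, writing

$$\Pi\Theta-\Pi_a\Theta_a=\Pi\tilde\Theta+(\Pi-\Pi_a)\Theta_a,$$

and apply $\nabla^\alpha$ with $|\alpha|\le N$. The result is the linearisation about the exact solution, evaluated at

$$(\delta\mathbf V,\delta p,\delta\eta)=\nabla^\alpha(\tilde{\mathbf V},\tilde p,\tilde\eta),\qquad\delta\sigma=\epsilon^2\hat z\,\delta\eta,$$

plus a remainder.

Each term of the remainder has a factor $\epsilon^2$, exactly one factor of type $\Theta$, and at least one of the differences $\tilde\Theta,\tilde\eta,\tilde\eta_t,\nabla\tilde\eta,\tilde{\mathbf V}$. No difference carries more than $N-1$ derivatives, and at most one carries more than $N/2$. Estimate the most differentiated difference in $L^2_{\mathbf x}$ and the others in $L^\infty_{\mathbf x}$, which is possible since $N/2+2\le N-1$. In $\hat z$, use $L^2$ for the factor of type $\Theta$ and $L^\infty$ for the rest. By (19) and (20), the remainder has norm at most $C\epsilon^2M$. So has the residual, because $\epsilon^3\le\epsilon^2M$. The same argument applies to the term $\epsilon^2\mathbf u\cdot\nabla\eta$ in the kinematic condition.

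We introduce Alinhac's good unknowns [23], in the form used for free-surface flows in [24]:

$$F^\sharp=\delta F-\delta\sigma\,F_z,\qquad F_z=\epsilon\mathcal D_3F.$$

The chain rule gives $\delta(\mathcal D_iF)=\mathcal D_iF^\sharp+\delta\sigma(\mathcal D_iF)_z$. The terms containing $\delta\sigma$ combine into $z$-derivatives of (18), and so vanish. Writing $\simeq$ for equality up to terms with $\|\cdot\|_0\le C\epsilon^2M$, we find

$$\begin{aligned}
&\mathcal D_t\mathbf V^\sharp+\epsilon^2\mathbf V\cdot\mathcal D\mathbf V^\sharp+\mathcal Dp^\sharp\simeq0,\qquad\mathcal D\cdot\mathbf V^\sharp\simeq0,\\
&p^\sharp=a\,\delta\eta,\qquad w^\sharp-\epsilon^2\mathbf u^\sharp\cdot\nabla\eta\simeq\delta\eta_t+\epsilon^2\mathbf u\cdot\nabla\delta\eta\quad\text{at }\hat z=1,\\
&w^\sharp+\mathbf u^\sharp\cdot\nabla h=\Gamma:=\nabla^\alpha\tilde{\mathbf u}\cdot\nabla h-\nabla^\alpha(\tilde{\mathbf u}\cdot\nabla h)\quad\text{at }\hat z=0.
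\end{aligned}\tag{22}$$

Moreover, $\|p^\sharp\|_0\le CM$ and $\mathbf V^\sharp\simeq\delta\mathbf V$.

Multiply the first equation by $\epsilon\mathbf V^\sharp$ and integrate over the fluid. The domain moves with the flow, so the transport terms give $\frac\epsilon2\frac d{dt}\int d\,|\mathbf V^\sharp|^2\,d\mathbf x\,d\hat z$. Integrating the pressure term by parts leaves three contributions.

(i) The interior term $-\epsilon\int d\,p^\sharp\,\mathcal D\cdot\mathbf V^\sharp$ is $O(\epsilon^2M^2)$.

(ii) Up to $O(\epsilon^2M^2)$, the surface term is

$$\frac\epsilon2\frac d{dt}\int a(\delta\eta)^2d\mathbf x-\frac\epsilon2\int\big[a_t+\epsilon^2\nabla\cdot(a\mathbf u)\big](\delta\eta)^2d\mathbf x.$$

Its second part is $O(\epsilon^2M^2)$ by (21).

(iii) The bottom term vanishes if $\alpha=0$. Otherwise it equals

$$\epsilon\int\partial_{\hat z}\big[(1-\hat z)\,\Gamma\,\nabla^\alpha\tilde p\big]d\mathbf x\,d\hat z.$$

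The function $\Gamma$ contains at most $N-1$ derivatives of $\tilde{\mathbf u}$, so $\|(\Gamma,\partial\Gamma)\|_0\le C\epsilon^2M$. In the term containing $\partial_{\hat z}\nabla^\alpha\tilde p$, move one horizontal derivative onto $\Gamma$. Then (20) bounds the integral by $C\epsilon^2M^2$.

It follows that

$$\mathcal E=\epsilon^2+\epsilon\sum_{|\alpha|\le N}\Big(\int d\,|\mathbf V^\sharp|^2d\mathbf x\,d\hat z+\int a(\delta\eta)^2d\mathbf x\Big)$$

is comparable with $M^2$ and satisfies $d\mathcal E/dt\le C\epsilon^2\mathcal E$. Hence $M\le Ce^{CT}\epsilon$ for $t\le T/\epsilon^2$. For small $\epsilon$ this improves the assumption $M\le\epsilon^{1/2}$, which therefore persists.

The depth and $a$ stay bounded below. The elevation and surface velocity stay bounded in $H^{N-1}$. By Bernoulli's equation, so does the time derivative of the surface potential. The solution therefore continues to $t=T/\epsilon^2$. Together with (19), this proves (D).

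Three special cases illustrate the result.

*Elliptic fronts.* Take $h\equiv1$ and $\mathbf X=A(\cosh\alpha\cos\beta,\sinh\alpha\sin\beta)$, with $P=A\cosh\alpha$ and $Q=\sin\beta$. The image under (4) of a localised KP solution solves the ecKP equation. Since $H$ has bounded first derivatives, this image, evaluated at $(P,\zeta,\nu)$, differs from the true elevation by $O(\Delta^{1/4})$. The bound is uniform for bounded $\zeta,\nu$ and for $P$ in compact subsets of $(A,T)$. The other rows of the table are treated in the same way.

*Curved integrable rays.* Modify the bottom (6) away from the ray so that it meets the assumptions of Section I. By (D) and (E), there are exact water waves that follow KP solutions of arbitrary size along a spiral, or round a circle any fixed number of times.

*Caustics.* On the crest of a ridge where $h=1+X_2^2$ we have $K=1$. The width of an initially parallel tube of rays is proportional to $\cos\tau$, so ray theory fails at $\tau=\pi/2$. Equation (2) has no singularity there. For sufficiently small data in (E), the estimate (7) holds through any prescribed number of these foci.

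## VI. Concluding remarks

The choice of orthogonal coordinates enters the KP equation through the single function $j$, which the map (4) removes. Integrability depends only on the depth near the ray, through (5). The validity of the approximation does not depend on integrability.

Statements (A)–(C) allow surface tension, whereas (D) is proved only for $W_e=0$ and for localised solutions. In particular, it does not cover line solitons or quasi-periodic waves. We have not proved global solvability of (2) for large data on non-integrable rays, and we do not claim that the exponents in (7) are sharp. For internal waves the coefficients depend on the stratification as well as on the depth, so one may expect a longer list of integrable media than (6).

## Appendix A

We prove (20) and (21), assuming $M\le\epsilon^{1/2}$.

*Velocity.* The relations $\mathcal D_3V_i=\mathcal D_iV_3$ ($i=1,2$) and $\mathcal D\cdot\mathbf V=0$ can be solved for the vertical derivatives:

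$$\partial_3\mathbf V=\mathcal A(d,\epsilon\nabla\sigma)\nabla\mathbf V,\tag{23}$$

with $\mathcal A$ smooth. By Section II, the approximate solution satisfies (23) up to $\mathcal O(\epsilon^3)$. Subtraction gives $\|\partial\tilde{\mathbf V}\|_{N-1}\le CM$. The Sobolev inequality in $\hat z$ then gives $\sup_{\hat z}\|\tilde{\mathbf V}\|_{N-1}\le CM$. By (19) and (23), $\mathbf V$, $\partial\mathbf V$ and $\nabla\partial\mathbf V$ are bounded.

Next, $\partial_{\hat z}\tilde w=\partial_3\tilde V_3$, and $\tilde w=-\tilde{\mathbf u}\cdot\nabla h$ at the bottom. So $\sup_{\hat z}\|\tilde w\|_{N-1}\le CM$, and the kinematic condition yields $\|\tilde\eta_t\|_{N-1}\le CM$.

*Pressure.* Suppose that $\psi$ vanishes at $\hat z=1$ and that

$$\int d\,\mathcal D\psi\cdot\mathcal D\vartheta=\int\mathbf F\cdot\partial\vartheta$$

for all $\vartheta$ vanishing there. Then

$$\|\partial\psi\|_l\le C\|\mathbf F\|_l,\qquad l=N-2,\ N-1.\tag{24}$$

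To see this, take $\vartheta=\nabla^{2\alpha}\psi$ with $|\alpha|\le l$. The quadratic form is uniformly positive in $\partial\psi$. By (19), the commutators with its coefficients have norm at most $C\epsilon^2\|\partial\psi\|_l$, and can be absorbed.

The field $\mathcal D_t\mathbf V$ is divergence-free and tangent to the bottom, so (18) implies

$$\int d\,(\mathcal Dp+\epsilon^2\mathbf V\cdot\mathcal D\mathbf V)\cdot\mathcal D\vartheta=0.\tag{25}$$

The fields (8) satisfy the continuity equation and the bottom condition exactly. They therefore satisfy (25) with an error $\mathcal O(\epsilon^3)$ inside the bracket. Subtracting and applying (24) to $\psi=\tilde p-\tilde\eta$ gives $\|\partial\tilde p\|_{N-1}\le CM$. Poincaré's inequality bounds $\tilde p$, and (18) bounds $\tilde{\mathbf V}_t$. This proves (20).

*Taylor coefficient.* By (20), $\|(\mathbf V_t,\partial\mathbf V,\partial p,\eta_t)\|_{N-1}\le C$. Differentiating (23) in time gives $\|\partial\mathbf V_t\|_{N-2}\le C$. Hence $\mathbf V_t$ and $\nabla\mathbf V_t$ are $O(\epsilon^{-1/2})$ pointwise, and by (23) so is $\partial_3\mathbf V_t$. Differentiating (25) in time and applying (24) to $p_t-\eta_t$ gives $\|\partial p_t\|_{N-2}\le C$.

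Write (25) as $\int\mathbf I\cdot\partial\vartheta=0$. Then $\|(\mathbf I,\mathbf I_t)\|_{N-2}\le C$, $\partial\cdot\mathbf I=0$, and $I_3=0$ at the bottom. Integration in $\hat z$ bounds the surface values of $I_3$ and $\partial_tI_3$ by $C\epsilon$ in $\|\cdot\|_{N-3}$. At the surface,

$$I_3=(1+\epsilon^6|\nabla\eta|^2)\mathcal D_3p-\epsilon^3|\nabla\eta|^2+\epsilon^2(-\epsilon^3\nabla\eta,1)\cdot(\mathbf V\cdot\mathcal D\mathbf V).$$

Since $N-3\ge3$, the surface value of $\mathcal D_3p$ and its first derivatives in $t$ and $\mathbf x$ are bounded. As $a=1-\epsilon^3\mathcal D_3p$, the first part of (21) follows. The bound on $a-1$ uses only (25) at a fixed time, so it also verifies the Taylor condition for the initial data.

*Initial data.* At $t=0$ we have $\tilde\eta=0$ and $\mathbf V=\mathcal D\Phi$, with $\Phi=\chi f$ at the surface. By (8) and (11), $\mathbf V_a-\mathcal D(\chi f)=\mathcal O(\epsilon)$. Both $\mathbf V$ and $\mathbf V_a$ are divergence-free and tangent to the bottom, so

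$$\int d\,\mathcal D(\Phi-\chi f)\cdot\mathcal D\vartheta=\int d\,\big(\mathbf V_a-\mathcal D(\chi f)\big)\cdot\mathcal D\vartheta.$$

At $t=0$ all horizontal derivatives of the coefficients are $O(\epsilon^2)$, so (24) also holds with $l=N$. Thus $M(0)\le C\epsilon$.

## Appendix B

We prove (E) by the vector field method (compare [25] for constant coefficients). Put $g=\sqrt h\,H$, $F=\sqrt h\,f$ and $\mathcal N=-\frac32h^{-3/2}g^2$. It suffices to solve

$$\mathcal Lg=\mathcal N_\xi,\qquad\mathcal LF=\mathcal N,\qquad\mathcal L=2\partial_\tau+b\partial_\xi^3+KY^2\partial_\xi+\partial_\xi^{-1}\partial_Y^2.$$

After a Fourier transform in $\xi$, $\mathcal L$ is a Schrödinger operator with a quadratic potential, so its propagator is unitary in $L^2$. If $J''+KJ=0$, direct calculation shows that

$$Z_J=J\partial_Y-J'Y\partial_\xi$$

commutes with $\mathcal L$. Choose independent solutions $J_1,J_2$, and let $Z^\alpha$ denote products of $\partial_\xi,Z_{J_1},Z_{J_2}$. The norms $|g|_l^2=\sum_{|\alpha|\le l}\|Z^\alpha g\|^2_{L^2}$ define $\mathcal H$, uniformly on $[0,T]$, and are preserved by the propagator.

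*Existence.* Apply $Z^\alpha$ to the equation and integrate the highest-order term by parts. The Sobolev embedding gives

$$\frac d{d\tau}|g|_l\le C_l|g|_{l-1}|g|_l,\qquad l\ge6.$$

A viscous term proportional to $g_{\xi\xi}$ commutes with all the fields and preserves this estimate. The usual vanishing viscosity argument therefore gives a solution in $C(\mathcal H)$, which continues while $|g|_6$ is bounded. This yields existence for short times, and on $[0,T]$ for small data.

If $h'=K=0$ and $b>0$, the equation is KP-II. It is globally well posed in $H^l(\mathbb R^2)$ for every $l\ge0$ [26]. With $J=\tau$, the function $Z_J^ig$ solves the equation linearised about $g$, with a source built from lower powers of $Z_J$. By induction on $i$, linear energy estimates bound all its Sobolev norms on bounded time intervals. Hence $|g|_6$ stays finite.

*Transverse weights.* Duhamel's formula gives $F\in C(\mathcal H)$ with $F_\xi=g$. Hence $Yg\in C(\mathcal H)$. Since $Y^2g_\xi=(Y\partial_\xi)^2F$, the equation also gives $g_\tau\in C(\mathcal H)$. Thus $\mathcal N$, $Y\mathcal N$ and $\mathcal N_\tau$ lie in $C(\mathcal H)$. Now

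$$\partial_\xi^{-1}Z_J^2=J^2\partial_\xi^{-1}\partial_Y^2-JJ'(2Y\partial_Y+1)+J'^2Y^2\partial_\xi,$$

and the non-local terms cancel in

$$\begin{aligned}\mathcal L\big(\partial_\xi^{-1}Z_J^2F-J^2\mathcal N\big)={}&\big[J'^2Y^2\partial_\xi-JJ'(2Y\partial_Y+1)\big]\mathcal N\\&-(2\partial_\tau+b\partial_\xi^3+KY^2\partial_\xi)(J^2\mathcal N).\end{aligned}$$

The right-hand side lies in $C(\mathcal H)$, and the initial value of the unknown is a Schwartz function. Duhamel's formula, applied at each non-zero frequency in $\xi$, gives $\partial_\xi^{-1}Z_J^2F\in C(\mathcal H)$.

For $J=J_1$, $J_2$ and $J_1+J_2$, the vectors $(J^2,JJ',J'^2)$ are linearly independent at every $\tau$. So $\partial_\xi^{-1}F_{YY}$ and $Y^2g$ lie in $C(\mathcal H)$. By the equation, so does $F_\tau$.

*Longitudinal weight.* Let $g_\alpha=Z^\alpha g$, $F_\alpha=Z^\alpha F$ and $\Psi=\partial_\xi^{-1}\partial_Y^2F_\alpha$. By the preceding step and the relation $[\partial_Y,Y\partial_\xi]=\partial_\xi$, both $\Psi$ and $Y^2g_\alpha$ are bounded in $L^2$.

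Put $\varpi=L^2\tanh^2(\xi/L)$ with $L\ge1$. Then $|\varpi'|\le2\sqrt\varpi$, while $\varpi''$ and $\varpi'''$ are bounded uniformly in $L$. Integration by parts gives

$$\begin{aligned}
\frac d{d\tau}\int\varpi g_\alpha^2={}&\frac b2\int\big[\varpi'''g_\alpha^2+3g_\alpha\,\partial_\xi(\varpi'\partial_\xi g_\alpha)\big]+\frac K2\int\varpi'Y^2g_\alpha^2\\
&-\frac12\int(\varpi'g_\alpha+\varpi''F_\alpha)\Psi+\int\varpi g_\alpha Z^\alpha\mathcal N_\xi.
\end{aligned}$$

Each product in $Z^\alpha\mathcal N_\xi$ has one factor of order at most $|\alpha|$, and the other factor is bounded. The right-hand side is therefore at most

$$C\Big(1+\sum_{|\alpha'|\le|\alpha|}\int\varpi g_{\alpha'}^2\Big).$$

Gronwall's inequality and the limit $L\to\infty$ bound $\xi Z^\alpha g$ in $L^2$. Since $[Y\partial_\xi,\xi]=Y$ and $Yg\in C(\mathcal H)$, the function $\xi g$ is bounded in $\mathcal H$. This proves (E).
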